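\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\reals{{\mathbb R}}
\def\sphere{{\mathbb S}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\G{{\sf G}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\Ext{\mbox{\sc Ext}}
\def\Hit{\mbox{\sc Hit}}

\begin{document}

\begin{titlepage}
\title{Kinetic Stable Delaunay Graphs:\\ Tight Bounds in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic maintenance of a stable Delaunay graph (SDG) of $n$ moving points. The \emph{extent} of a pair of points is the angle at which either of them sees their common Voronoi edge. An $(\alpha+\delta,\alpha)$-SDG contains every pair of extent at least $\alpha+\delta$ and no pair of extent below $\alpha$. Agarwal et al., who introduced these graphs, maintain one for $\delta=9\alpha$, under algebraic motion in the plane, with $O^*(n^2/\alpha^2)$ events and $O^*(n/\alpha^2)$ storage. (The notation $O^*(\cdot)$ hides factors polylogarithmic in $n$ and $1/\delta$.)

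We show that $O(n^2/\delta)$ events and $O(n^2/\delta)$ changes of the graph suffice, with no logarithmic or Davenport--Schinzel factor. This holds (i) for every $\alpha$ and every $\delta\le1$, (ii) in every fixed dimension, with solid angles in place of angles, and (iii) for every collision-free motion in which two points exchange their order in any given direction a bounded number of times. For this class of motions the bound on the number of changes is tight in both $n$ and $\delta$. It is tight in $n$ already for linear motion, where we also show that a polynomial dependence on $1/\alpha$ is necessary in three or more dimensions.

The only certificates of our data structures are those of $O(1/\delta)$ sorted lists. In the plane, one structure uses $O(n/\delta)$ storage and $O^*(\delta^{-1/2})$ worst-case time per event. A second one uses $O^*(n/\delta)$ storage and $O^*(1)$ amortized time per event, so its total running time is optimal up to polylogarithmic factors.
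\end{abstract}
\end{titlepage}

\section{Introduction}

\paragraph{Delaunay triangulations of moving points.}
Let $P$ be a set of $n$ points moving in the plane. Its Delaunay triangulation changes at discrete times, and can be maintained by a \emph{kinetic data structure} (KDS)~\cite{BGH}. A KDS keeps a collection of \emph{certificates} that together guarantee the correctness of its output, and repairs itself at each \emph{event}, that is, whenever a certificate fails. It is judged by the number of events, the time per event, the storage, and the \emph{locality}, which is the number of certificates that involve any one point.

For the Delaunay triangulation the difficulty lies in the number of events. Guibas et al.~\cite{GMR} proved a nearly cubic bound for algebraic motion of bounded degree. Rubin~\cite{Ru13,Ru15} proved a bound of $O(n^{2+\eps})$ for certain restricted motions, including motion along lines at unit speed.

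\paragraph{Stable Delaunay edges.}
Agarwal et al.~\cite{KSDG} proposed to maintain only the edges that are far from being flipped. The \emph{extent} $\omega_{pq}$ of a pair $p,q\in P$ is the angle at which $p$, or equivalently $q$, sees the common boundary of their Voronoi cells; it is $0$ if the cells are disjoint. We use the same definition in $\reals^d$, measuring sets of directions by the uniform measure $\sigma$ on $\sphere^{d-1}$ of total mass $2\pi$. For $\alpha>0$ and $0<\delta\le1$, a graph $\G$ on $P$ is an \emph{$(\alpha+\delta,\alpha)$-stable Delaunay graph} (SDG) if
\begin{itemize}
\item[(S1)] every pair of extent at least $\alpha+\delta$ is an edge of $\G$, and
\item[(S2)] every edge of $\G$ has extent at least $\alpha$.
\end{itemize}

Three structures are given in~\cite{KSDG}, all for algebraic motion in the plane. The first processes $O^*(n^2/\alpha)$ events but needs quadratic storage. (Throughout, $O^*(\cdot)$ hides only factors polylogarithmic in $n$ and $1/\delta$.) The second, developed further in~\cite{SDG,Poly}, is based on a polygonal norm. It has linear size and processes $O(n\lambda_r(n)/\alpha^4)$ events in $O(\log n)$ time each, where $\lambda_r(n)$ is the slightly superlinear Davenport--Schinzel function. The third~\cite[Theorem 4.8]{KSDG} maintains a $(10\alpha,\alpha)$-SDG with $O((n/\alpha^2)\log n)$ storage. It processes $O^*(n^2/\alpha^2)$ events, and the hidden factor exceeds $\log^2n$.

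\paragraph{The motion.}
We call a continuous motion of $P$ \emph{tame} if no two points collide and there is a constant $s$ with the following property. For all $p,q\in P$ and every vector $v$, the time axis $[0,\infty)$ splits into at most $s$ intervals, possibly single points, on each of which $\ip{q-p}{v}$ has a constant sign ($-$, $0$, or $+$). Collision-free polynomial motion of degree $r$ is tame, with $s=2r+1$. Tameness does not limit how often four points become cocircular, so under tame motion the number of changes of the full triangulation is not bounded by any function of $n$. Our implied constants depend only on $s$ and $d$.

\paragraph{Overview of our results.}
In Section~\ref{sec:lists} we prove that, in any fixed dimension, the total change of all the extents is at most a constant times the total rotation of all the pairs. We deduce that under tame motion an $(\alpha+\delta,\alpha)$-SDG can be maintained with $O(n^2/\delta)$ changes and $O(n^2/\delta)$ events (Theorem~\ref{thm:dim}). We are not aware of an earlier kinetic result on SDGs for $d\ge3$.

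In Section~\ref{sec:plane} we reduce the storage and the time per event in the plane. The table compares the outcome with the main theorem of~\cite{KSDG}, for $\delta=\eps\alpha$ with any fixed $\eps>0$.
\begin{center}\small
\begin{tabular}{l|ccccc}
 & $(\alpha+\delta)/\alpha$ & events & storage & locality & total time\\ \hline
\cite[Theorem 4.8]{KSDG} & $10$ & $O^*(n^2/\alpha^2)$ & $O(n\log n/\alpha^2)$ & $O(\log^2n/\alpha^2)$ & $O^*(n^2/\alpha^2)$\\
Theorem~\ref{thm:worst} & $1+\eps$ & $O(n^2/\alpha)$ & $O(n/\alpha)$ & $O(1/\alpha)$ & $O^*(n^2/\alpha^{3/2})$\\
Theorem~\ref{thm:amort} & $1+\eps$ & $O(n^2/\alpha)$ & $O(n/\alpha)+O^*(n)$ & $O(1/\alpha)$ & $O^*(n^2/\alpha)$
\end{tabular}
\end{center}

Section~\ref{sec:lower} contains lower bounds. Some tame motions force $\Omega(n^2/\delta)$ changes in every $(\alpha+\delta,\alpha)$-SDG, so the worst-case number of changes is $\Theta(n^2/\delta)$ in every dimension. Linear motions can force $\Omega(n^2)$ changes in the plane, and $\Omega(n^2\min\{n,\alpha^{-1/2}\})$ changes for $d\ge3$ and $\delta\le\alpha$. For the subclass of polynomial motions we thus determine the exact dependence on $n$, but not the dependence on $\delta$.

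Several of our tools have precedents. Kinetic range trees over sorted lists go back to Basch et al.~\cite{BGZ} and are central in~\cite{KSDG}. Abam and de Berg~\cite{AB} obtained an exactly quadratic number of events for spanners by making their structure depend on ranks only. Separate thresholds for inserting and deleting are a familiar device; compare the deformable spanners of~\cite{GGN}. Lindenbergh~\cite{Li} studied the continuity of planar Voronoi diagrams as functions of the sites and their pairwise directions, and Reem~\cite{Re} their stability under small displacements.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Extents and inversion.}
Write $|pq|$ for the distance between $p$ and $q$, and put $u_{pq}=(q-p)/|pq|$. We use the classical connection between Voronoi diagrams and inversion~\cite{Br}. Fix $p\in P$, and put $x^*=(x-p)/|px|^2$ for $x\ne p$, and $\infty^*=0$. Then
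\begin{equation}\label{eq:inv}
|x^*y^*|=\frac{|xy|}{|px|\,|py|}.
\end{equation}
For a unit vector $u$, the open ball with center $c=p+\rho u$ and radius $\rho$ is $\{x\mid\ip{x^*}{u}>1/(2\rho)\}$. The \emph{depth} of a point $x$ of this ball is
\begin{equation}\label{eq:depth}
\rho-|xc|\ \ge\ \frac{\rho^2-|xc|^2}{2\rho}\ =\ |px|^2\Bigl(\ip{x^*}{u}-\frac1{2\rho}\Bigr).
\end{equation}
Let $\bar P=P\cup\{\infty\}$. For $r\in\bar P\setminus\{p,q\}$ let $\nu_{pqr}$ be the unit vector in the direction of $q^*-r^*$, so that $\nu_{pq\infty}=u_{pq}$. Put
$$F_{pq}=\{u\in\sphere^{d-1}\mid\ip{\nu_{pqr}}{u}\ge0\ \mbox{ for all } r\in\bar P\setminus\{p,q\}\}.$$
The ray from $p$ in direction $u$ hits the common Voronoi face of $p$ and $q$ if and only if $u\in F_{pq}$ and $\ip{u_{pq}}{u}>0$. Hence $\omega_{pq}=\sigma(F_{pq})$.

The vector $\nu_{pqr}$ depends only on the directions of the sides of the triangle $pqr$:
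\begin{equation}\label{eq:phi}
\nu_{pqr}=\Phi(u_{pq},u_{pr},u_{qr}),\qquad\mbox{where}\quad\Phi(a,b,c)=\ip{a}{c}b+\ip{b}{c}a-\ip{a}{b}c.
\end{equation}
Indeed, $\Phi$ is trilinear, and for $a=q-p$ and $b=r-p$ we have $\Phi(a,b,b-a)=|b|^2a-|a|^2b=|a|^2|b|^2(q^*-r^*)$. Dividing by $|a||b||b-a|$ and using (\ref{eq:inv}) gives (\ref{eq:phi}). On unit vectors, moving one argument of $\Phi$ by $\eps$ moves the value by at most $3\eps$.

The following lemma says that an endpoint of a stable edge is extremal in a narrow cone. It plays the role of~\cite[Lemma 4.1]{KSDG}.

\begin{lemma}\label{lem:extreme}
Let $u$ be a unit vector and let $v=2\ip{u_{pq}}{u}u_{pq}-u$. If $\ip{\nu_{pqr}}{u}\ge\eps$ and $|u_{pr}-u_{pq}|\le\eta$, then $\ip{u_{qr}}{v}\ge\eps-3\eta$.
\end{lemma}
\begin{proof}
We have $\ip{u_{qr}}{v}=\ip{\Phi(u_{pq},u_{pq},u_{qr})}{u}$, and this value of $\Phi$ is within $3\eta$ of $\nu_{pqr}$.
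\end{proof}

\paragraph{Spherical polytopes.}
For a finite set $V$ of unit vectors, let $F(V,\eps)$ be the set of all $u\in\sphere^{d-1}$ with $\ip{\nu}{u}\ge\eps$ for every $\nu\in V$. We call the sets $F(V,0)\cap\nu^\perp$ the \emph{sides} of $F(V,0)$. They are measured by $(d-2)$-dimensional volume, which for $d=2$ is cardinality.

\begin{lemma}\label{lem:sphere}
(i) If no two vectors of $V$ are parallel, the total volume of the sides is $O(1)$.\\
(ii) For every $V$ we have $\sigma(F(V,0)\setminus F(V,\eps))=O(\eps)$.
\end{lemma}
\begin{proof}
(i) Distinct sides overlap in null sets. A great circle that lies in no $\nu^\perp$ meets $F(V,0)$ in an arc or in at most two points, so it meets the union of the sides at most twice. By Crofton's formula the total volume is at most that of $\sphere^{d-2}$.

(ii) If $V$ contains opposite vectors then $F(V,0)$ is a null set, so assume it does not. Let $u\in F(V,0)\setminus F(V,\eps)$, and let $\nu\in V$ minimize $\ip{\nu}{u}$. The cap of radius $\arcsin\ip{\nu}{u}$ about $u$ lies in $F(V,0)$ and touches $\nu^\perp$. So $u$ lies on an arc of length $O(\eps)$ that leaves a side orthogonally, and (i) applies.
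\end{proof}

\begin{corollary}\label{cor:local}
If the direction of every pair containing $p$ or $q$ changes by at most $\eps$, then $\omega_{pq}$ changes by $O(\eps)$. In particular, extents depend continuously on $P$.
\end{corollary}
\begin{proof}
Let $V,V'$ be the sets of the vectors $\nu_{pqr}$ before and after the change. By (\ref{eq:phi}), $F(V,9\eps)\subseteq F(V',0)$ and $F(V',9\eps)\subseteq F(V,0)$.
\end{proof}

\paragraph{Kinetic sorted lists.}
The \emph{list} of a vector $v$ is an array holding $P$ in nondecreasing order of $\ip{\cdot}{v}$, with a certificate for each two adjacent entries. When such entries are tied and their order is about to become wrong, they \emph{swap}. Under tame motion a pair swaps at most $s$ times in each list. So $k$ lists take $O(kn)$ storage, have locality $O(k)$, and generate $O(kn^2)$ events. These will be our only events. Simultaneous swaps are handled one at a time. The lists stay sorted meanwhile, so no general position assumption is needed.

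We work on a real RAM with $\Theta(\log n)$-bit words, in which the failure time of a certificate is found in constant time. Tables that depend only on $\delta$ are precomputed.

\section{An SDG Based on Sorted Lists}\label{sec:lists}

In this section $d\ge2$ is any constant. We first bound the variation of the extents. This yields a rule for changing $\G$, which we then implement.

\subsection{The variation of the extents}

The direction of a single pair appears in the constraints of about $2n$ sets $F_{pq}$. Nevertheless, the following holds.

\begin{theorem}\label{thm:variation}
Let $P,P'$ be two configurations of $n$ distinct labeled points in $\reals^d$, with extents $\omega_{pq},\omega'_{pq}$ and directions $u_{pq},u'_{pq}$. Then, for a constant $C_d$ that depends only on $d$,
$$\sum_{\{p,q\}}|\omega_{pq}-\omega'_{pq}|\ \le\ C_d\sum_{\{p,q\}}\angle(u_{pq},u'_{pq}).$$
\end{theorem}
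\begin{proof}
By continuity we may assume that $P$ has no three collinear and no four cocircular points, and that $u'_{pq}\ne-u_{pq}$ for all pairs. Move each point at constant velocity from its place in $P$ to its place in $P'$, during $0\le t\le1$. There are no collisions. Since $q-p$ traverses a segment, $\int_0^1|\dot u_{pq}|\,dt=\angle(u_{pq},u'_{pq})$. The extents are Lipschitz in $t$ by Corollary~\ref{cor:local}. It therefore suffices to show that $\sum|\dot\omega_{pq}|=O(\sum|\dot u_{pq}|)$ for almost all $t$.

Collinearity and cocircularity are algebraic conditions that fail at $t=0$, so they hold at finitely many times. Fix any other time $t$ at which the extents are differentiable. For a given pair $p,q$, no two of the vectors $\nu_{pqr}$ are then parallel, because a line through $q^*$ is the image of a circle or a line through $p$ and $q$. Let $g_{pqr}$ be the volume of the side $F_{pq}\cap\nu_{pqr}^\perp$. By Lemma~\ref{lem:sphere}(i),
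\begin{equation}\label{eq:perim}
\sum_{r\in\bar P\setminus\{p,q\}}g_{pqr}=O(1).
\end{equation}
For $r\ne\infty$ this side is, up to a null set, the set of directions in which $p$ sees the common Voronoi face of $p,q,r$. The reflection in the bisector of two of these points exchanges them and fixes that face pointwise. Hence \emph{$g_{pqr}$ is symmetric in $p,q,r$}.

Suppose that $u$ belongs to exactly one of $F_{pq}(t)$ and $F_{pq}(t+h)$. Then $u$ satisfies all the constraints of $F_{pq}(t)$ up to an error $O(h)$, and for some $r$ we have $|\ip{\nu_{pqr}(t)}{u}|\le|\nu_{pqr}(t+h)-\nu_{pqr}(t)|$. For each $r$, these $u$ lie in a thin slab whose base shrinks to the side $F_{pq}\cap\nu_{pqr}^\perp$ as $h\to0$. Thus
$$|\dot\omega_{pq}|=O\Bigl(\sum_r g_{pqr}\,|\dot\nu_{pqr}|\Bigr).$$
The term $r=\infty$ is $O(|\dot u_{pq}|)$. In the other terms, $|\dot\nu_{pqr}|\le3(|\dot u_{pq}|+|\dot u_{pr}|+|\dot u_{qr}|)$ by (\ref{eq:phi}). By the symmetry of $g$, their sum over all pairs is at most
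$$9\sum_{\{p,q,r\}}g_{pqr}\bigl(|\dot u_{pq}|+|\dot u_{pr}|+|\dot u_{qr}|\bigr)=9\sum_{\{p,q\}}|\dot u_{pq}|\sum_{r\ne\infty}g_{pqr},$$
and (\ref{eq:perim}) completes the proof.
\end{proof}

\paragraph{The stable Delaunay graph.}
To \emph{inspect} a pair $pq$ is to compute an estimate $\hat\omega$ with $|\hat\omega-\omega_{pq}|\le\delta/10$ and to apply the following rules.
\begin{itemize}
\item[(G1)] If $\hat\omega\ge\alpha+0.7\delta$ and $pq\notin\G$, insert $pq$.
\item[(G2)] If $\hat\omega\le\alpha+0.3\delta$ and $pq\in\G$, delete $pq$.
\end{itemize}
We start with the empty graph and inspect all pairs at time $0$. After that $\G$ changes only through inspections. Call a closed time interval \emph{significant} for $pq$ if $\omega_{pq}\ge\delta/10$ throughout it, and the values of $\omega_{pq}$ at its two ends differ by at least $\delta/10$.

\begin{lemma}\label{lem:rule}
Suppose that the motion is tame and that each pair is inspected at least once in each of its significant intervals. Then $\G$ is at all times an $(\alpha+\delta,\alpha)$-SDG of maximum degree $O(1/\delta)$, and it undergoes $O(n^2/\delta)$ edge insertions and deletions.
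\end{lemma}
\begin{proof}
Fix a pair and put $w(t)=(\omega_{pq}(t)-\alpha)/\delta$. An insertion needs $w\ge0.6$ and a deletion needs $w\le0.4$. An inspection leaves the pair in $\G$ if $w\ge0.8$, and out of $\G$ if $w\le0.2$.

Suppose that $w(t)\ge1$, and let $[t_0,t]$ be the longest interval ending at $t$ on which $w\ge0.8$. Either $t_0=0$, or $w$ passes from $0.8$ to $0.9$ during a significant subinterval of $[t_0,t)$. In both cases the pair is inspected in $[t_0,t]$ and is not deleted afterwards, which proves (S1). In the same way, using the levels $0.2$ and $0.1$, a pair with $w(t)<0.1$ is not in $\G$. This proves (S2). It also bounds the degrees, since the extents at one point add up to at most $2\pi$.

Between consecutive changes of one pair, its extent varies by at least $\delta/5$. Let $t_0\le\dots\le t_N$ be the times of the first $N+1$ changes of $\G$. By Theorem~\ref{thm:variation},
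$$N\le\binom n2+\frac{5C_d}{\delta}\sum_{\{p,q\}}\sum_{j<N}\angle\bigl(u_{pq}(t_j),u_{pq}(t_{j+1})\bigr).$$
A random hyperplane through the origin separates two vectors at angle $\theta$ with probability $\theta/\pi$. By tameness, each inner sum is therefore at most $\pi s$.
\end{proof}

\subsection{Maintenance of $\G$ in any dimension}

Let $\eta$ be a sufficiently small constant multiple of $\delta$, and let $k=\lceil\sqrt d/\eta\rceil$. We keep the lists of the coordinate vectors $e_i$ and of the vectors $ke_j-he_i$, for $i\ne j$ and integers $|h|\le k$. There are $O(k)$ of them, whatever the dimension. For an index $i$, a sign $\tau=\pm1$, and integers $-k\le h_j<k$, consider the \emph{cone}
$$\{x\mid \tau x_i>0,\ \ h_j\tau x_i\le kx_j\le(h_j+1)\tau x_i\ \mbox{ for all } j\ne i\}.$$
These cones cover $\reals^d\setminus\{0\}$, and two unit vectors in the closure of one cone differ by at most $\eta$. While $p$ and $q$ do not swap, $q-p$ stays in one closed face of the arrangement of the hyperplanes orthogonal to our vectors. It then stays in the closure of one cone, so $u_{pq}$ varies by at most $\eta$.

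Whenever a point $p$ takes part in a swap, we inspect a set of pairs that includes every $pq$ with $\omega_{pq}\ge\delta/10$. By Corollary~\ref{cor:local}, each significant interval of $pq$ contains a swap that involves $p$ or $q$. So Lemma~\ref{lem:rule} applies. It remains to find these pairs and to estimate their extents.

\paragraph{The range trees.}
Put $L=4d-2$. For each $L$-tuple of lists we keep a range tree on the ranks of the points. A \emph{node} is a product of $L$ dyadic rank intervals, and its two children are obtained by halving the first interval that is not a singleton. The nonempty nodes are stored in a dictionary. Each point lies in $O(\log^Ln)$ nodes of a tree. The points of $P$ in the intersection of two translated cones form the union of $O(\log^Ln)$ nodes of one tree, found by binary searches in the lists.

Fix an $\eta$-net of $O(k^{d-1})$ directions. For each direction $v$ of the net, each nonempty node stores one of its points, called its \emph{$v$-champion}. It is the champion of a child that has the smaller value of $\ip{\cdot}{v}$ at the moment of computation. At a swap we recompute, bottom up and in all the trees, every node that contains one of the two points before or after the swap. Champions carry no certificates, so they may be out of date. However, no point of a node has taken part in a swap since the node was last computed. By induction on the height, we get:
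\begin{quote}
If a node contains $q$, and currently $\ip{u_{qr}}{v}>\eta$ for each of its other points $r$, then $q$ is its $v$-champion.
\end{quote}

\paragraph{Finding the pairs.}
For each cone $C$, decompose $P\cap(p+C)$ into nodes, and take all their champions as candidates for $q$. Suppose that $\omega_{pq}\ge\delta/10$. By Lemma~\ref{lem:sphere}(ii) there is a direction $u$ with $\ip{\nu_{pqr}}{u}\ge10\eta$ for all $r$. Let $C$ be a cone containing $q-p$. By Lemma~\ref{lem:extreme}, some direction $v$ of the net satisfies $\ip{u_{qr}}{v}\ge6\eta$ for all the other points $r\in P\cap(p+C)$. Hence $q$ is a candidate.

\paragraph{Estimating an extent.}
For each two cones $C,C'$, pick one point $r$ of $P\cap(p+C)\cap(q+C')$, if there is any. Let $V$ consist of $u_{pq}$ and the corresponding vectors $\nu_{pqr}$. By (\ref{eq:phi}), $F(V,6\eta)\subseteq F_{pq}\subseteq F(V,0)$. Take a fixed partition of the sphere into $k^{O(1)}$ cells of diameter at most $\eta$, each with a representative point, and add up the measures of the cells whose representatives lie in $F(V,\eta)$. The union of these cells lies between $F(V,2\eta)$ and $F(V,0)$. By Lemma~\ref{lem:sphere}(ii), the sum is $\omega_{pq}\pm O(\eta)$. We have proved the following.

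\begin{theorem}\label{thm:dim}
Let $P$ be a set of $n$ points in tame motion in $\reals^d$, and let $\alpha>0$ and $0<\delta\le1$. An $(\alpha+\delta,\alpha)$-SDG of $P$ can be maintained by a KDS that processes $O(n^2/\delta)$ events and makes $O(n^2/\delta)$ changes to the graph. Each point appears in $O(1/\delta)$ certificates, each event takes $(\delta^{-1}\log n)^{O(1)}$ worst-case time, and the storage is $n(\delta^{-1}\log n)^{O(1)}$.
\end{theorem}

\section{An Improved Data Structure in the Plane}\label{sec:plane}

The structure of Theorem~\ref{thm:dim} recomputes all the stable edges at a point whenever that point swaps. We show that in the plane it suffices to inspect $O(\log(2/\delta))$ pairs per swap, and that they can be found and measured by a polylogarithmic number of range queries.

\paragraph{Notation.}
Let $\eta$ be a sufficiently small constant multiple of $\delta$. Let $k=\Theta(1/\delta)$ be an even integer such that $\beta=\pi/k$ is sufficiently small compared with $\eta$. The \emph{grid directions} are those whose angles are multiples of $\beta$. We keep one list for each opposite pair of them. While two points do not swap, their direction stays in an arc of length $\beta$. We use two kinds of queries, on the current positions of the points.
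\begin{itemize}
\item $\Ext(v,B)$, where $v$ is a grid direction and $B$ is a rectangle \emph{aligned} with $v$, that is, with a side parallel to $v$. It returns a point of $P\cap B$ that maximizes $\ip{\cdot}{v}$, if $P\cap B\neq\emptyset$.
\item $\Hit(D,B)$, where $D$ is an open disk and $B$ is an axis-parallel square of side $w$. It returns either a point of $P\cap D$ or nothing. It must return a point if some point of $P\cap B$ has depth more than $\eta w$ in $D$.
\end{itemize}

The definitions of $\nu_{pox}$ and $F_{po}$ make sense for $p\in P$ and any point $o\ne p$, whether or not $o\in P$. Regard points as complex numbers, and for $x\in\bar P\setminus\{p,o\}$ let
$$\ph(x)=\ph_{po}(x)=\arg\frac{x-o}{x-p}\in(-\pi,\pi],\qquad\ph(\infty)=0,$$
be the signed angle at which $x$ sees $po$. Put $\lambda=\max\ph\ge0$ and $\mu=\pi+\min\ph\le\pi$. The number $(o^*-x^*)/o^*$ is the conjugate of $(x-o)/(x-p)$, so $\nu_{pox}$ is $u_{po}$ rotated by $-\ph(x)$. If $u(\gamma)$ denotes $u_{po}$ rotated by $\pi/2-\gamma$, then
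\begin{equation}\label{eq:sin}
\ip{\nu_{pox}}{u(\gamma)}=\sin(\gamma-\ph(x)).
\end{equation}
Hence $F_{po}=\{u(\gamma)\mid\lambda\le\gamma\le\mu\}$, unless a point of $P$ lies inside the segment $po$. In all cases $\sigma(F_{po})=\max\{0,\mu-\lambda\}$.

\subsection{The pairs to be inspected}

\paragraph{Definition (critical points).}
A point $r\in P\setminus\{p,q\}$ is \emph{critical} for the ordered pair $(p,q)$ if (i) $\omega_{pq}\ge\delta/10$, (ii) $\ph_{pq}(r)$ is within $20\eta$ of the maximum or of the minimum of $\ph_{pq}$, and (iii) $\eta|pq|\le|qr|\le|pq|/\eta$.

\medskip
When $p$ and $r$ swap, we inspect $pr$, and we inspect a set of pairs that includes every $pq$ such that $r$ is critical for $(p,q)$. We then do the same with $p$ and $r$ interchanged.

\begin{lemma}\label{lem:critical}
Under this rule, each pair is inspected in each of its significant intervals.
\end{lemma}
\begin{proof}
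Suppose that $pq$ is not inspected in a significant interval $J$. Then $p$ and $q$ do not swap in $J$, so $u_{pq}$ stays in an arc of length $\eta$. Since $\omega_{pq}>0$, no point meets the segment $pq$, and the angles $\ph=\ph_{pq}$ are continuous on $J$. The extent changes by more than $40\eta$, so $\max\ph$ or $\min\ph$ changes by more than $20\eta$. The argument below is unaffected by reflecting the plane or reversing time. We may thus assume that $\lambda=\max\ph$ starts at $\lambda_0$ and grows by more than $20\eta$.

Let $t_1$ be the first time in $J$ with $\lambda=\lambda_0+20\eta$, and let $r\in P$ attain the maximum at $t_1$. At the start of $J$ we had $\ph(r)\le\lambda_0$. Let $t_0$ be the last time before $t_1$ with $\ph(r)=\lambda_0+3\eta$. On $[t_0,t_1]$ we have
$$\lambda_0+3\eta\le\ph(r)\le\lambda\le\lambda_0+20\eta.$$
So conditions (i) and (ii) hold there for both $(p,q)$ and $(q,p)$. As $r$ sees $pq$ at an angle of at least $3\eta$, we also have $|pr|,|qr|\le|pq|/\eta$.

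If $p$ and $r$ swap during $[t_0,t_1]$, then $r$ is not critical for $(p,q)$ at that time. This forces $|qr|<\eta|pq|$, so $u_{pr}$ is within an angle $2\eta$ of $u_{pq}$. All these swaps therefore occur with $u_{pr}$ in a fixed arc of length $5\eta$. Whether or not there are any, $u_{pr}$ stays in an arc of length $7\eta$ throughout $[t_0,t_1]$. The same holds for $u_{qr}$. But $\ph(r)$ is the angle from $u_{pr}$ to $u_{qr}$, and it grows by $17\eta>14\eta$, a contradiction.
\end{proof}

\subsection{Finding and measuring the pairs}

We first locate the ends of the arc $F_{po}$.

\begin{lemma}\label{lem:test}
Given $p\in P$, $o\ne p$, and $\gamma\in[20\eta,\pi-20\eta]$, we can establish one of the following with $O(\log k)$ queries:
$$\mbox{\rm(a) }\lambda>\gamma-4\eta;\qquad\mbox{\rm(b) }\mu<\gamma+4\eta;\qquad\mbox{\rm(c) }\lambda<\gamma+11\eta\ \mbox{ and }\ \mu>\gamma-11\eta.$$
\end{lemma}
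\begin{proof}
Scale so that $|po|=1$, and put $\psi(x)=\sin(\ph(x)-\gamma)$. Let $D$ be the disk through $p$ and $o$ whose center lies in direction $u(\gamma)$ from $p$. Its diameter is $1/\sin\gamma\le1/\eta$. By (\ref{eq:inv}), (\ref{eq:depth}) and (\ref{eq:sin}), $D=\{\psi>0\}$, and a point $x\in D$ has depth at least $|px|\,|ox|\,\psi(x)$.

For each $z\in\{p,o\}$ we do two things. First, we call $\Hit(D,B)$ for the squares $B$ centered at $z$ with sides $2\eta,4\eta,8\eta,\ldots$, up to $4/\eta$. Second, note that if $0<|zy|\le\sqrt2\eta$, then the other point of $\{p,o\}$ sees $zy$ at an angle smaller than $2\eta$. So there is a grid direction $v_z$, determined by $p,o,\gamma$, such that $|\psi(y)-\ip{u_{zy}}{v_z}|<3\eta$ for all such $y$. We call $\Ext(v_z,B)$ for the aligned square $B$ of side $2\eta$ centered at $z$.

We claim that if some $x\in P$ has $\psi(x)\ge10\eta$, then one of the queries returns a point $y\ne p,o$ with $\psi(y)>-3\eta$. Let $z$ be the nearer of $p,o$ to $x$. If $|zx|\ge\eta$, then $x$ has depth at least $5\eta|zx|$ and lies in one of our squares of side less than $4|zx|$, so $\Hit$ returns a point of $D$. If $|zx|<\eta$, then $\ip{x-z}{v_z}>0$. The point $y$ returned by $\Ext$ then has $\ip{y-z}{v_z}>0$ too, and $\psi(y)>-3\eta$.

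All values of $\ph-\gamma$ lie in $(-2\pi+20\eta,\pi-20\eta]$. If we obtain a point $y$ with $\psi(y)>-3\eta$, then $\ph(y)-\gamma$ is either greater than $-4\eta$ or smaller than $-\pi+4\eta$, which gives (a) or (b), respectively. Otherwise $\psi<10\eta$ on $\bar P\setminus\{p,o\}$, so all values of $\ph-\gamma$ lie in $(-\pi-11\eta,11\eta)$, which is (c).
\end{proof}

\begin{lemma}\label{lem:measure}
Given $p\in P$ and $o\ne p$, we can compute $\sigma(F_{po})$ to within $O(\eta)$ with $O(\log^2k)$ queries. If $\lambda\le\mu$, we also obtain $\lambda$ and $\mu$ to within $O(\eta)$.
\end{lemma}
\begin{proof}
Divide $[0,\pi]$ into equal parts of length between $20\eta$ and $40\eta$. Lemma~\ref{lem:test} assigns a true answer to each interior division point. Assign the true answers (a) to $0$ and (b) to $\pi$. A binary search finds a division point $\hat\lambda$ with answer (a) whose successor has another answer. A second search, with the same choice of pivots, finds a point $\hat\mu$ with answer (b) whose predecessor has another answer. Then
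$$\lambda>\hat\lambda-4\eta,\quad\min\{\lambda,\mu\}<\hat\lambda+51\eta,\quad\mu<\hat\mu+4\eta,\quad\max\{\lambda,\mu\}>\hat\mu-51\eta.$$
If $\lambda<\mu+22\eta$, both estimates are thus accurate to within $O(\eta)$. Otherwise $\sigma(F_{po})=0$ and (c) never occurs. The two searches then coincide, and $\hat\mu-\hat\lambda\le40\eta$. In either case we may output $\max\{0,\hat\mu-\hat\lambda\}$.
\end{proof}

Taking $o=q$ gives the estimate needed for an inspection. We next find the neighbor of $p$ in a direction that lies well inside its arc.

\begin{lemma}\label{lem:neighbor}
Let $\eps=100\eta$. Given $p\in P$ and a grid direction $u$, we can output at most one point, using $O(\log n)$ $\Ext$ queries and $O(\log^3k)$ $\Hit$ queries, so that the following holds. If a point $q\in P$ satisfies $\ip{\nu_{pqx}}{u}\ge\eps$ for all $x\in\bar P\setminus\{p,q\}$, then the output is $q$.
\end{lemma}
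\begin{proof}
The number of steps below does not depend on whether $q$ exists, so assume it does. Let $L=|pq|$, and call $H(x)=\ip{x^*}{u}$ the \emph{height} of $x$. We have $0<H(q)\le1/L$ and
\begin{equation}\label{eq:gap}
\eps\,|q^*x^*|\le H(q)-H(x)\qquad\mbox{for all }x\in P\setminus\{p\}.
\end{equation}

\emph{The scale.} Find the smallest square centered at $p$ and aligned with $u$ that contains a point $x\in P$ of positive height. Its half-side is a coordinate difference between $p$ and another point, so binary searches in two lists find it with $O(\log n)$ $\Ext$ queries. Put $\Delta=|px|$; clearly $\Delta\le2L$. By (\ref{eq:gap}), $|x^*|\le2/(\eps L)$, so $\Delta\ge\eps L/2$.

\emph{Approaching $q$.} We improve $x$ in rounds. In a round, we let $g$ range over the numbers $2^j/\Delta$ and $w$ over the numbers $2^j\Delta$, for integers $|j|\le10\log_2(1/\eta)$. For each $g$ and $w$ we call $\Hit$ with the disk $\{H>H(x)+g\}$ and with each of the two squares of side $w$ centered at $p$ and at $x$. We then replace $x$ by the highest point returned, if any.

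Let $h=H(q)-H(x)\le1/L$, and suppose that $h\ge\eta^2/L$. We claim that
$$\min\{|qp|,|qx|\}\le2L^2h/\eps.$$
If $|px|\le2L$, then (\ref{eq:inv}) and (\ref{eq:gap}) give this bound for $|qx|$. If $|px|>2L$, then $h/\eps\ge|q^*x^*|\ge1/(2L)$, which gives it for $|qp|=L$. Our ranges include values $g\in(h/4,h/2]$ and $w\in[4L^2h/\eps,8L^2h/\eps)$. For these, $q$ lies in one of the two squares, and by (\ref{eq:depth}) its depth in the disk is at least $L^2h/2>\eta w$. So the round reduces $h$ to at most $3h/4$. After a fixed number $O(\log k)$ of rounds we have $h<\eta^2/L$. By (\ref{eq:inv}) and (\ref{eq:gap}), this implies $|qx|\le\eta|px|/100$.

\emph{The last step.} Let $v'$ be the grid direction nearest to $2\ip{u_{px}}{u}u_{px}-u$. It is within $2\eta$ of the vector $v$ of Lemma~\ref{lem:extreme}. Let $B$ be the square of side $2\eta|px|$ centered at $x$ and aligned with $v'$. It contains $q$, and each other point $y\in P\cap B$ has $|u_{py}-u_{pq}|\le2\eta$. By Lemma~\ref{lem:extreme}, $\ip{u_{qy}}{v'}\ge\eps-8\eta>0$. So $\Ext(-v',B)$ returns $q$.
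\end{proof}

\begin{lemma}\label{lem:probe}
Given $p,r\in P$, we can compute a set of $O(\log k)$ points that includes every $q$ such that $r$ is critical for $(p,q)$, by $O(\log k)$ applications of Lemmas~\ref{lem:measure} and~\ref{lem:neighbor}.
\end{lemma}
\begin{proof}
Put $\delta'=\delta/10$. For each of the four axis directions $e$, and each $g=2^j\delta'|r^*|$ with $|j|\le\log_2(1/\eta)+4$, let $o$ be the point with $o^*=r^*+ge$; skip it if $o^*=0$. Estimate the two ends of $F_{po}$ by Lemma~\ref{lem:measure}, round them to grid directions, and apply Lemma~\ref{lem:neighbor} to each. Output all the points obtained.

Suppose that $r$ is critical for $(p,q)$. The points $x^*$, for $x\in\bar P\setminus\{p\}$, lie in a wedge with apex $q^*$ and opening $\pi-\omega_{pq}$. By (ii), the direction from $q^*$ to $r^*$ is within $20\eta$ of one of its bounding rays. For the analysis, choose Cartesian coordinates with origin $q^*$ in which this ray is the positive horizontal axis and the wedge consists of the polar angles $[0,\pi-\omega_{pq}]$. Then $F_{pq}$ is the arc of angles $[-\pi/2-\omega_{pq},-\pi/2]$.

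Let $\ell=|q^*r^*|$. By (\ref{eq:inv}) and (iii), $\ell/|r^*|=|qr|/|pq|\in[\eta,1/\eta]$. So in one of our trials $g\in[\delta'\ell/8,\delta'\ell/4]$ and $e$ is within $\pi/4$ of the downward direction. The abscissa of $o^*$ is then in $[0.9\ell,1.1\ell]$ and its ordinate is in $[-\delta'\ell/4,-\delta'\ell/12]$. Hence its polar angle is $-\xi$, for some $\xi\in[\delta'/20,\delta'/3]$.

As $o^*$ is outside the wedge, $o$ is a finite point and no point of $P$ lies inside the segment $po$. The line through $o^*$ and $q^*$ supports the wedge, and its outer normal $u$ has angle $-\pi/2-\xi$. So $u\in F_{po}$. The constraint of $q$ is tight at $u$, so $u$ is an end of $F_{po}$, and one of our grid directions $u'$ is within $O(\eta)$ of $u$. Moreover, $u$ lies in $F_{pq}$ at distance at least $\delta'/20$ from both of its ends. Hence $\ip{\nu_{pqx}}{u'}\ge\sin(\delta'/20)-O(\eta)\ge100\eta$ for all $x$, and Lemma~\ref{lem:neighbor} returns $q$.
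\end{proof}

In total, the inspections at one swap require $O(\log^4k)$ $\Hit$ queries and $O(\log^3k+\log k\log n)$ $\Ext$ queries.

\subsection{Answering the queries}

\paragraph{The query $\Ext$.}
For each grid direction $v$, write down the ranks of the points in direction $v$, in the order of the list orthogonal to $v$. After binary searches in the two lists, $\Ext(v,B)$ asks for the largest entry, in a given range of positions, that does not exceed a given value. We keep this sequence in a dynamic wavelet tree~\cite{MN}. For a sequence of length $n$ over $\{1,\dots,n\}$, such a tree takes $O(n)$ words, supports insertions and deletions in $O(\log^2n)$ worst-case time, and supports rank operations on its bit vectors in $O(\log n)$ time. The query takes $O(\log n)$ rank operations~\cite{GNP}. A swap causes $O(1)$ updates in $O(1)$ of these sequences. So $\Ext$ costs $O(kn)$ storage and $O(\log^2n)$ time per query or swap. (Ordinary range trees give the same times with $O(kn\log n)$ storage.)

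\paragraph{The query $\Hit$.}
Let $D$ have center $c$ and radius $\rho$, and put $f(x)=|xc|$. Cover $B\cap D$ by $O(1)$ squares of side $\min\{w,\rho\}/100$ and treat each of them separately. After scaling we may thus assume that $B$ has side $1$ and $\rho\ge100$. If $B$ misses the circle $\partial D$, one $\Ext$ query settles the matter. Otherwise, within distance $10$ of $B$ we have $\rho/2\le f\le3\rho/2$, and the Hessian of $f$ has norm at most $2/\rho$.

Divide $B$ into a grid of cells of side $\tau=\Theta(\sqrt\beta)$. In each column, the cells contained in $D$ form a rectangle, which we search with one $\Ext$ query. Only $O(1/\tau)$ cells meet $\partial D$. For each of them, let $v$ be the grid direction nearest to the direction from its center to $c$, and call $\Ext$ on the concentric square of side $2\tau$ aligned with $v$. On that square, $f(x)+\ip{x}{v}$ is constant up to $O(\tau^2+\beta\tau)=O(\beta)$. So if the cell contains a point of depth more than $\eta$, the point returned lies in $D$. Thus $\Hit$ reduces to $O(\sqrt k)$ $\Ext$ queries. Together with Lemmas~\ref{lem:rule} and~\ref{lem:critical}, this gives our first planar structure.

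\begin{theorem}\label{thm:worst}
Let $P$ be a set of $n$ points in tame motion in $\reals^2$, and let $\alpha>0$ and $0<\delta\le1$. An $(\alpha+\delta,\alpha)$-SDG of $P$ can be maintained by a KDS of size $O(n/\delta)$ that processes $O(n^2/\delta)$ events and makes $O(n^2/\delta)$ changes to the graph. Each point appears in $O(1/\delta)$ certificates, and each event takes $O(\delta^{-1/2}\log^4(2/\delta)\log^3n)$ worst-case time.
\end{theorem}

\subsection{Polylogarithmic amortized time}

We now answer $\Hit$ in $O^*(1)$ time, without adding certificates. The idea is to search among \emph{old} positions of the points. This works for a set whose members have not swapped with each other, unless that set is very thin.

\paragraph{Blocks and snapshots.}
We partition $P$ into $O(\log n)$ \emph{blocks} by the logarithmic method~\cite{BS}. At each swap, one of the two points is deleted from its block and inserted again. An insertion finds the lowest unoccupied level and builds there a new block from the inserted point and all the blocks of lower levels. After every $n$ insertions we rebuild all of $P$ as one block, kept apart from these levels. A block of level $i$ has at most $2^i$ points and is built at most once per $2^i$ insertions. So $O(\log n)$ points are rebuilt per swap, amortized.

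When a block is built, we record the position $\tilde x$ of each member $x$, called its \emph{snapshot}. No two surviving members $x,y$ of a block have swapped since it was built. Hence
\begin{equation}\label{eq:rigid}
\angle(y-x,\ \tilde y-\tilde x)\le\beta .
\end{equation}

Each block has a two-dimensional range tree on its horizontal and vertical orders. The survivors keep these orders. So, after binary searches among the survivors, the set $X$ of those that now lie in an axis-parallel rectangle is the union of $O(\log^2n)$ canonical subsets. Each canonical subset keeps its survivors in both orders. It also stores their snapshots, lifted to the standard paraboloid, in Chan's structure~\cite{Chan}. For $m$ points in $\reals^3$, that structure has near-linear size, is built in $O(m\log m)$ time, performs deletions in $O(\log^4m)$ amortized time, and finds the extreme point in a query direction in $O(\log^2m)$ time.

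All this takes $n\log^{O(1)}n$ storage and $\log^{O(1)}n$ amortized time per swap. For a set $X$ as above, we can find in polylogarithmic time its current extreme points in the four axis directions, the member whose snapshot is extreme in a given direction, and the member whose snapshot is nearest to a given point.

\begin{lemma}\label{lem:rigid}
Let $X$ satisfy (\ref{eq:rigid}) and let $a,b,m\in X$. Suppose that the diameter of $X$ is at most $2|ab|$, that $m$ is at distance $h\ge500\beta|ab|$ from the line $ab$, and that $X$ lies within distance $2h$ of this line. Let $T$ be the orientation-preserving similarity with $T\tilde a=a$ and $T\tilde b=b$. Then, for each $x\in X$, the vector $T\tilde x-x$ has a component $O(\beta|ab|^2/h)$ along $ab$ and a component $O(\beta|ab|)$ across it.
\end{lemma}
\begin{proof}
Take $a=(0,0)$ and $b=(1,0)$. Put $e(x)=(e_1(x),e_2(x))=T\tilde x-x$, $E=\max_x|e(x)|$, and $\eps=8\beta(1+E)$. Since $T$ rotates by at most $\beta$, the vectors $x-y$ and $T\tilde x-T\tilde y$ form an angle of at most $2\beta$. Their lengths are at most $2$ and $2+2E$. Writing $\times$ for the determinant, we get
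\begin{equation}\label{eq:cross}
|(x-y)\times(e(x)-e(y))|\le\eps\qquad\mbox{for all }x,y\in X.
\end{equation}
We have $e(a)=e(b)=0$. Subtracting the cases $y=a$ and $y=b$ gives $|e_2(x)|\le2\eps$. The case $x=m$, $y=a$ then gives $h|e_1(m)|\le5\eps$. Hence $|(x-m)\times e(m)|\le4\eps+15\eps$, and the case $y=m$ gives $|(x-m)\times e(x)|\le20\eps$. Subtracting the case $y=a$, we obtain $|m\times e(x)|\le21\eps$, so $h|e_1(x)|\le25\eps$. As $h\le2$, it follows that $E\le29\eps/h\le(1+E)/2$. Thus $E\le1$ and $\eps\le16\beta$.
\end{proof}

\begin{lemma}\label{lem:fast}
Using the blocks, a $\Hit$ query can be answered in $O^*(1)$ time.
\end{lemma}
\begin{proof}
As before, assume that $B$ has side $1$ and meets $\partial D$, and that $\rho\ge100$. Cut $B$ into squares whose side is a sufficiently small constant. For each block and each of these squares we run the recursive procedure below. It receives a rectangle, and $X$ denotes the set of survivors of the block in that rectangle. It reports some points of $X$, and we show that one of them lies in $D$ if $X$ has a point of depth more than $\eta$. Since $\beta$ is small compared with $\eta$, it suffices in particular to report a point that minimizes $f$ on $X$ up to $O(\beta)$.

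Suppose that $X\ne\emptyset$. Let $w$ be the longer side of the bounding box of $X$, say the horizontal one, and let $a,b$ be the leftmost and rightmost points. If $w\le\beta$, report $a$ and stop. Otherwise let $\ell$ be the line $ab$, whose slope is in $[-1,1]$. Find the two points whose snapshots are extreme in the directions normal to $\ell$. Let $m$ be the one that is now farther from $\ell$, and let $h$ be its distance from $\ell$. By (\ref{eq:rigid}), $X$ lies within distance $H=h+2\beta w$ of $\ell$. Write $\partial f$ for the derivative of $f$ in the direction of $\ell$, and put
$$g=|\partial f(a)|+w/\rho .$$
Within distance $3w$ of $a$ we have $|\partial f|=O(g)$.

\smallskip
\emph{Case 1: $H\ge gw^2$.} If $h<1000\beta w$, then $H=O(\beta w)$ and $gw=O(\beta)$. So $f$ varies on $X$ by $O(gw+H)=O(\beta)$, and we report $a$. Otherwise $H\le2h$ and Lemma~\ref{lem:rigid} applies. For each $x\in X$, the point $T\tilde x$ is within $|ab|$ of $x$, and
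$$|f(T\tilde x)-f(x)|=O(g\beta w^2/h+\beta w)=O(\beta).$$
We report the point whose snapshot is nearest to $T^{-1}c$.

\smallskip
\emph{Case 2: $H<gw^2$.} Let $f_\ell(\xi)$ be the value of $f$ at the point of the segment $ab$ with abscissa $\xi$. This is a convex function, and a point $x\in X$ with abscissa $\xi$ has $|f(x)-f_\ell(\xi)|\le2H$. The set $\{f_\ell<\rho-2H\}$ is an interval, and all the points of $X$ over it lie in $D$. We report one of them, if there is any. The points over $\{f_\ell>\rho+2H\}$ lie outside $D$. The remaining set $\{|f_\ell-\rho|\le2H\}$ consists of at most two intervals, and we recurse on the part of the rectangle over each of them.

These intervals are short. If $|\partial f(a)|\ge10w/\rho$, then $|\partial f|\ge g/2$ on the whole segment $ab$, so their lengths are $O(H/g)=O(w^2)$. Otherwise $g\le11w/\rho$ and $|\partial f|\le1/2$ on the segment. The second derivative of $f$ along $\ell$, which equals $(1-(\partial f)^2)/f$, is then $\Omega(1/\rho)$, and the lengths are $O(\sqrt{H\rho})=O(w^{3/2})$. As $H=O(w^2)$, in both cases the bounding box in a recursive call has sides $O(w^{3/2})\le w^{5/4}$.

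\smallskip
Each level of the recursion multiplies $\log(1/w)$ by at least $5/4$, and we stop once $w\le\beta$. The recursion tree is thus binary and of depth $O(\log\log k)$, so it has $\log^{O(1)}k$ nodes.
\end{proof}

Using Lemma~\ref{lem:fast} in the structure of Theorem~\ref{thm:worst}, we arrive at our main result for the plane.

\begin{theorem}\label{thm:amort}
Let $P$ be a set of $n$ points in tame motion in $\reals^2$, and let $\alpha>0$ and $0<\delta\le1$. An $(\alpha+\delta,\alpha)$-SDG of $P$ can be maintained by a KDS of size $O(n/\delta)+n\log^{O(1)}n$ that processes $O(n^2/\delta)$ events, each in $\log^{O(1)}(n/\delta)$ amortized time, and makes $O(n^2/\delta)$ changes to the graph. Each point appears in $O(1/\delta)$ certificates.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We end by bounding from below the number of edge insertions and deletions. The bounds hold for every way of choosing an SDG at each time, even with knowledge of the entire motion. They therefore also bound the running time of any algorithm that maintains the graph explicitly. Throughout, $0<\alpha\le1/4$, $0<\delta\le1/8$, and $n$ exceeds a suitable constant. With our normalization of $\sigma$, extents do not change when $\reals^d$ is embedded in a space of higher dimension, so each construction carries over to all higher dimensions.

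\paragraph{Tame motion.}
Let $m=\lfloor n/4\rfloor$. For $1\le i\le m$ take the points
$$p_i=(10i-1,0),\quad q_i=(10i+1,0),\quad a_i=\bigl(10i+X(t),\tfrac12\bigr),\quad b_i=\bigl(10i+Y(t),-\tfrac12\bigr),$$
and let any remaining points rest on the negative $x$-axis. If $X$ is increasing and $Y$ is decreasing, each difference vector is constant or moves monotonically along a line. The motion is then tame, with $s=3$.

A point on one of the lines $y=\pm\frac12$, at horizontal distance $x$ from the midpoint of $p_iq_i$, sees this segment at the angle $A(x)$ given by $\cot A(x)=x^2-\frac34$. The function $A$ decreases on $[0,\infty)$, with $A(0)>2.2$ and $A(2)<0.3$. The other points on the $x$-axis see the segment at angle $0$. So if $x$ and $y$ are the horizontal distances from the midpoint to the nearest points on the upper and lower lines, then
\begin{equation}\label{eq:train}
\omega_{p_iq_i}=\max\{0,\ \pi-A(x)-A(y)\}.
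\end{equation}

Let $\theta(\tau)$, for $0\le\tau\le\frac12$, start at $\alpha+\delta$ and zigzag between this value and $\max\{0,\alpha-\delta\}$ with slopes $\pm\frac12$. It completes at least $\lfloor1/(8\delta)\rfloor\ge1/(16\delta)$ monotone pieces. Define $x(\tau),y(\tau)\in(0,2)$ by
$$A(x(\tau))=\pi/2-\tau-\theta(\tau),\qquad A(y(\tau))=\pi/2+\tau .$$
Then $x$ is increasing and $y$ is decreasing. For integers $j\ge0$ and $0\le\tau\le\frac12$ put
$$X(j+\tau)=10j+x(\tau),\qquad Y(j+\tau)=-10j+y(\tau),$$
and interpolate linearly at the remaining times. This makes $X$ increasing and $Y$ decreasing. If $j<i\le m-j$, then at time $j+\tau$ the nearest points in (\ref{eq:train}) are $a_{i-j}$ and $b_{i+j}$, so $\omega_{p_iq_i}=\theta(\tau)$. By (S1) and (S2), each monotone piece of $\theta$ forces a change of $p_iq_i$. There are $\Omega(m^2)$ choices of $i$ and $j$, for a total of $\Omega(n^2/\delta)$ changes.

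\paragraph{Linear motion in the plane.}
In the same configuration, take $X(t)=t$ and $Y(t)=-t$. For $j<i\le m-j$, formula (\ref{eq:train}) gives $\omega_{p_iq_i}=0$ at time $10j$, and $\omega_{p_iq_i}>1$ at time $10j+5$. This forces $\Omega(n^2)$ changes.

\paragraph{Linear motion in space.}
Let $m=\lfloor c\min\{n,(\alpha+\delta)^{-1/2}\}\rfloor$, for a small constant $c>0$. We force $\Omega(n^2m)$ changes; if $m=0$, the planar bound already gives the result stated below. We adapt the standard example of points on two skew lines. Put $\xi_i=i/(10m)$, and let a \emph{gadget} consist of the points $a_i=(\xi_i,0,1)$ and $b_j=(0,\xi_j,-1)$, for $0\le i,j\le m+1$.

For $1\le i,j\le m$, the common Voronoi face of $a_i$ and $b_j$ in the gadget is the part of their bisector on which $|x-\xi_i|$ and $|y-\xi_j|$ are at most $1/(20m)$. The bisector has the equation $4z=\xi_i^2-2x\xi_i-\xi_j^2+2y\xi_j$. So this face lies within distance $1/4$ of the origin, and its points are at distance between $0.9$ and $1.1$ from $a_i$. Its area is at least $1/(100m^2)$, and its plane is at distance at least $1$ from $a_i$. Hence $\omega_{a_ib_j}=\Omega(1/m^2)$, which is at least $\alpha+\delta$ if $c$ is small enough. An additional point at the origin eliminates all these $m^2$ faces.

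Place $\lfloor n/(4m+8)\rfloor$ stationary gadgets with their origins at $(10,0,0),(20,0,0),\ldots$. Let the remaining points, at least $n/2$ in number, move along the trajectories $(t-10h,0,0)$, for $h=1,2,\ldots$. Each of them passes through the origin of each gadget, at a time divisible by $10$. At the times $t\equiv5\pmod{10}$, each of the faces above is at distance more than $4$ from every point outside its gadget, so it is intact. Each gadget thus forces $\Omega(nm^2)$ changes, and there are $\Omega(n/m)$ gadgets.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1/4$ and $0<\delta\le1/8$. There are motions of $n$ points in $\reals^d$ under which the number of changes of any $(\alpha+\delta,\alpha)$-SDG is
\begin{itemize}
\item[(i)] $\Omega(n^2/\delta)$, with $d\ge2$ and the motion tame with $s=3$;
\item[(ii)] $\Omega(n^2)$, with $d\ge2$ and the motion linear;
\item[(iii)] $\Omega\bigl(n^2\min\{n,(\alpha+\delta)^{-1/2}\}\bigr)$, with $d\ge3$ and the motion linear.
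\end{itemize}
In particular, the bound $O(n^2/\delta)$ on the number of changes in Theorems~\ref{thm:dim}, \ref{thm:worst} and~\ref{thm:amort} is tight, and the total time in Theorem~\ref{thm:amort} is optimal up to polylogarithmic factors.
\end{theorem}

\noindent{\bf Remarks:} (1) The motion in (i) is not polynomial of bounded degree, and we do not settle the dependence on the parameters for such motions. For $d\ge3$, $\delta=\alpha$, and $n\ge\alpha^{-1/2}$, our results place the worst-case number of changes between $\Omega(n^2/\sqrt\alpha)$ and $O(n^2/\alpha)$.

\medskip\noindent
(2) The structure of~\cite{SDG} uses $O(n)$ storage for every $\alpha$, which is less than ours, at the price of many more events. We do not know whether $O(n^2/\delta)$ events can be achieved for all tame motions with $O^*(n)$ storage and $O^*(1)$ time per event.

\end{document}
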